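# A Short Proof of the Asymptotic Theorem for Degree-Weighted Social Learning

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cheng, Han, Tong, Wu, and Xing show that, under degree-weighted DeGroot learning, influences and convergence speed in a large random network are close to those in the expected network. We give a short, self-contained proof. It applies one deterministic matrix inequality twice and uses probability only to bound linear functions of the links. The argument needs no spectral gap, sharpens both rates, and extends to networks with logarithmic degrees. (JEL D83, D85)

## 1. Introduction

In the model of DeGroot (1974), agents repeatedly average their neighbors' opinions. Two quantities summarize the result: each agent's influence on the consensus, and the eigenvalue that governs how fast disagreement dies out. Cheng et al. (2025) let the weight on a neighbor be proportional to a power $d^\alpha$ of that neighbor's degree. Their main theorem says that, in a stochastic block model, both quantities can be approximated using the expected network.

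The obstacle is the normalizing sum $\sum_j A_{ij}d_j^\alpha$, whose terms are nonlinear in the links and dependent on one another. The original proof decouples these terms by a leave-one-out construction and applies Bernstein's inequality conditionally. It then treats influences with the Davis–Kahan theorem. This paper shows that all three steps can be dropped.

**One Operation, Used Twice.** Consider multiplying each link by a function of the degrees at its two ends. With the function $d^\alpha$, this produces a weighted network on which the learning rule is ordinary averaging. Repeating the operation on the new network, with $d^{-1/2}$, produces a symmetric matrix similar to the learning matrix. We show that the operation is Lipschitz in the spectral norm, under hypotheses that it preserves. Since this statement is deterministic, the dependence created by the first step is irrelevant to the second.

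**Sharper Bounds.** The shorter argument also gives more, as Table 1 shows.

*Table 1. The Two Proofs.*

| | Cheng et al. (2025) | This paper |
|---|---|---|
| Nonlinear terms | leave-one-out, Bernstein | Lemma 1, twice |
| Influences | Davis–Kahan, spectral gap | normalized row sums |
| Influence error | $\sqrt{\log n}/(\tau_n\sqrt n)$ | $1/(\tau_n n)$ |
| Eigenvalue error | $\sqrt{\log n}/(\tau_n\sqrt n)$ | $1/(\tau_n\sqrt n)$ |

*Notes:* The smallest expected degree is $n\tau_n$. Errors are stated up to constants.

### Literature Review

Golub and Jackson (2012) approximated convergence speed by its expected-network value under equal weighting. Cheng et al. (2025) extended this to every $\alpha$, and theirs is the only earlier proof of that extension we know. Like them, we symmetrize the learning matrix and apply Weyl's inequality.

Our technique is closest to work on the normalized Laplacian, which corresponds to $\alpha=0$. Oliveira (2009) proved its concentration. Le, Levina, and Vershynin (2017, Section 4) separated the deviation of the links from that of the degrees and controlled the latter in mean square, through a Frobenius norm. We borrow that idea. Deng, Ling, and Strohmer (2021, Theorem 3.1) and Keriven and Vaiter (2022) also obtained Laplacian bounds without logarithmic losses. The estimate in Lemma 1 is a deterministic version of this line of argument. What we add is that its hypotheses reproduce themselves, so that it can be iterated to cover degree weighting.

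The two-step normalization itself is familiar from the diffusion maps of Coifman and Lafon (2006). Park and Hao (2026) study a single such rescaling and prove central limit theorems for its spectral embedding. Our bound on the adjacency matrix is the standard net argument (Vershynin, 2018, Section 4.4), which we reproduce in full.

## 2. Model: Networks and Learning Outcomes

There are $n\ge2$ agents. We write $\|\cdot\|$ for the Euclidean norm of a vector and the spectral norm of a matrix, $\mathbf 1$ for the all-ones vector, and $d_i(M)=\sum_jM_{ij}$.

**Degree-Weighted Updating.** Fix $\alpha\in\mathbb R$. Let $A$ be symmetric and nonnegative, with degrees $d_i=d_i(A)>0$. The learning matrix and the influence vector are

$$
T_{ij}=\frac{A_{ij}d_j^\alpha}{\sum_k A_{ik}d_k^\alpha},\qquad
s_i=\frac{\sum_j d_i^\alpha A_{ij}d_j^\alpha}{\sum_{k,j}d_k^\alpha A_{kj}d_j^\alpha}. \tag{1}
$$

Neither changes when $A$ is multiplied by a positive constant. Put $W_{ij}=d_i^\alpha A_{ij}d_j^\alpha$, $r=W\mathbf 1$, and $D=\operatorname{diag}(r)$. Then

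$$
T=D^{-1}W,\qquad s=\frac{r}{\mathbf 1^\top r},\qquad S:=D^{-1/2}WD^{-1/2}=D^{1/2}TD^{-1/2}. \tag{2}
$$

**Convergence Speed.** The matrix $T$ is stochastic and similar to the symmetric matrix $S$, so its eigenvalues are real: $1=\mu_1\ge\dots\ge\mu_n\ge-1$. The second-largest eigenvalue in modulus, $\lambda_2$, equals $\mu_2$ if $\mu_2+\mu_n\ge0$ and $\mu_n$ otherwise. Convergence speed is governed by

$$
|\lambda_2|=\max\{\mu_2,-\mu_n\}. \tag{3}
$$

**Random Networks.** Agents are divided into groups. Distinct agents in groups $k$ and $l$ are linked independently with probability $p_{kl}=p_{lk}$, which may depend on $n$. Let $A$ be the adjacency matrix and $R$ the expected adjacency matrix.

We allow either convention for the diagonal: $R=\mathbb EA$, with or without independent self-loops, or $A_{ii}=0$ while $R_{ii}=p_{kk}$. In all cases, $R-\mathbb EA$ is diagonal with entries in $[0,1]$.

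A star marks objects computed from $R$, as in $T^*$, $s^*$, $\mu_k^*$, and $\lambda_2^*$. If $A$ has an isolated agent, (1) is undefined, and we assign an arbitrary probability vector to $s$ and arbitrary values in $[-1,1]$ to the eigenvalues. Write

$$
\delta=n\tau_n=\min_i d_i(R)>0,\qquad
\varepsilon_n=\frac{\sqrt{\log n}}{\tau_n\sqrt n}=\frac{\sqrt{n\log n}}{\delta}.
$$

Cheng et al. (2025) make three assumptions.

**Assumption 1 (Density).** $\varepsilon_n\to0$.

**Assumption 2 (Comparable degrees).** There is a constant $\kappa$ with $\max_{k,l}p_{kl}\le\kappa\tau_n$ for all $n$.

**Assumption 3 (Spectral gap).** $\limsup_n|\lambda_2^*|<1$.

Our bounds use only Assumption 2, through its consequences

$$
R_{ij}\le\kappa\delta/n,\qquad \delta\le d_i(R)\le\kappa\delta. \tag{4}
$$

## 3. General Results

We first compare two deterministic networks and then specialize to $A$ and $R$.

**Definition 1.** Let $K\ge1$. A pair $(M,M^*)$ of symmetric nonnegative $n\times n$ matrices is *$K$-balanced* if all row sums of both matrices lie in $[1/K,K]$ and all entries of $M^*$ are at most $K/n$.

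For a positive function $f$, define the rescaled matrix $N_f(M)$ by

$$
N_f(M)_{ij}=f(d_i(M))\,M_{ij}\,f(d_j(M)).
$$

**Lemma 1 (Rescaling).** *Let $(M,M^*)$ be $K$-balanced, and let $f:[1/K,K]\to[1/L,L]$ be $L$-Lipschitz. Then $(N_f(M),N_f(M^*))$ is $KL^2$-balanced, and*

$$
\|N_f(M)-N_f(M^*)\|\le(1+2K)L^2\,\|M-M^*\|.
$$

**Proposition 1 (Learning Outcomes for Nearby Networks).** *Let $A$ and $R$ be any matrices, and $\delta>0$ any number, such that $(A/\delta,R/\delta)$ is $K$-balanced. There is a constant $C$, depending only on $\alpha$ and $K$, such that*

$$
\|s-s^*\|\le\frac{C\|A-R\|}{\delta\sqrt n},\qquad
\max_k|\mu_k-\mu_k^*|\le\frac{C\|A-R\|}{\delta}.
$$

We can now state the asymptotic theorem.

**Theorem 1.** *Fix $\alpha\in\mathbb R$ and let Assumption 2 hold. There is a constant $\tilde C$, depending only on $\alpha$ and $\kappa$, such that the following hold for all $n\ge2$.*

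1. ***For influences,***
$$\mathbb P\{\|s-s^*\|\ge\tilde C\varepsilon_n\}\le 4/n^2.$$

2. ***For convergence speed,***
$$\mathbb P\{\max_k|\mu_k-\mu_k^*|\ge\tilde C\varepsilon_n\}\le4/n^2.$$
*The same bound holds for $\big||\lambda_2|-|\lambda_2^*|\big|$. It also holds for $|\lambda_2-\lambda_2^*|$ whenever $|\mu_2^*+\mu_n^*|\ge2\tilde C\varepsilon_n$.*

3. ***Sharper rates.*** *If $\varepsilon_n\le1/5$, then with probability at least $1-4/n^2$ no agent is isolated and*
$$\|s-s^*\|\le\frac{\tilde C}{\tau_n n},\qquad \max_k|\mu_k-\mu_k^*|\le\frac{\tilde C}{\tau_n\sqrt n}.$$

Parts 1 and 2 give Theorem 1 of Cheng et al. (2025), with $4$ in place of their $16$. Their statement is written as $|\lambda_2(T)-\lambda_2(T^*)|$. Part 2 proves it with no further condition when $\lambda_2$ is read as the modulus (3), which is the quantity they use to measure speed, or as $\mu_2$. Read as the signed eigenvalue of second-largest modulus, the statement can fail at a near tie between $\mu_2^*$ and $-\mu_n^*$ (Section 5). Part 2 proves that version away from such ties.

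**Sketch of Proof.** By (2), $W$ is a rescaling of $A$, and $S$ is a rescaling of $W$. Two applications of Lemma 1 therefore bound $\|W-W^*\|$ and $\|S-S^*\|$ in terms of $\|A-R\|$. The first bound controls influences and the second controls eigenvalues. Hoeffding's inequality shows that, with high probability, $(A/\delta,R/\delta)$ is balanced and $\|A-R\|\le5\sqrt n$. Appendix A gives the complete proof.

**Remark 1.** Assumptions 1 and 3 serve to interpret the bounds. Under both, $|\lambda_2|<1$ on the event in part 3 for all large $n$. Since $T$ is diagonalizable and $s^\top T=s^\top$, it follows that $T^t\to\mathbf 1s^\top$. Thus the network is primitive, beliefs reach consensus, and $s$ gives the weights on initial opinions.

## 4. Applications

Proposition 1 converts any bound on $\|A-R\|$ into a bound on learning outcomes. Assumption 1 requires degrees much larger than $\sqrt{n\log n}$. A known bound for sparse graphs shows that logarithmic degrees are enough.

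**Proposition 2 (Sparse Networks).** *Let Assumption 2 hold and let $\delta\ge100\log n$. There is a constant $C$, depending only on $\alpha$ and $\kappa$, such that with probability at least $1-3/n^2$,*

$$
\|s-s^*\|\le\frac{C}{\sqrt{n\delta}},\qquad \max_k|\mu_k-\mu_k^*|\le\frac{C}{\sqrt\delta}.
$$

The proof, in Appendix B, cites Lei and Rinaldo (2015). Theorem 1 does not depend on their result.

## 5. Discussion on the Scope of the Theorem

**General Weighting Functions.** In their appendix, Cheng et al. (2025) replace $d^\alpha$ by a smooth positive function $\phi(d)=\phi(\alpha,d)$. Our proof covers this case, provided $|d\,\phi'(d)/\phi(d)|\le\gamma$ for all $d\ge d_0$. This is the first condition in their Property 3, read with an absolute value, without which it is empty for decreasing weights. Their condition on $\phi''$ is not needed.

To see this, let $K=2\kappa$. If $\delta\ge Kd_0$, use $f(t)=\phi(\delta t)/\phi(\delta)$ in the first rescaling. On $[1/K,K]$ we have $|\log f|\le\gamma\log K$ and $|f'|\le\gamma K^{\gamma+1}$, so Lemma 1 applies with $L=(1+\gamma)K^{\gamma+1}$. If $\delta<Kd_0$, then $\varepsilon_n\ge1/(Kd_0)$, and the bounds hold trivially for large $\tilde C$. The constant now depends on $\gamma$, $d_0$, and $\kappa$.

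**Why the Sign Needs a Condition.** Nearly tied positive and negative eigenvalues can change rank under a small perturbation. Example 1 in Appendix B satisfies Assumptions 1–3, yet $|\lambda_2-\lambda_2^*|\ge1/5$ with probability at least $1/2$. Convergence speed is unaffected, since it depends only on the modulus.

**Agent-Specific Exponents.** The proof of Lemma 1 is unchanged if $f$ depends on the agent. Taking $f_i(t)=\delta^{\alpha_i-\alpha}t^{\alpha_i}$ extends Theorem 1 to exponents with $|\alpha_i-\alpha|\le c/\log n$, because $\delta^{|\alpha_i-\alpha|}\le e^c$ when $1\le\delta\le n$. A remark following the original theorem allows exponents that differ by any bounded amount. We do not claim that extension, and Example 2 shows that it can fail.

## 6. Concluding Remarks

When degrees are comparable, the nonlinearity of degree-weighted learning calls for no probabilistic argument of its own. Learning outcomes are close to those of the expected network whenever the adjacency matrix is close to its expectation. Independence enters only in verifying that condition and the degree bounds, so Proposition 1 is equally available for models with dependent links.

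## Appendix A. Proofs of Results in Section 3

### A.1. Preliminaries

We use two classical inequalities.

*Weyl* (Horn and Johnson, 2013, Section 4.3). The $k$th largest eigenvalues of symmetric matrices $X$ and $Y$ differ by at most $\|X-Y\|$.

*Hoeffding* (1963, Theorem 2). If $Z$ is a sum of independent variables confined to intervals of lengths $\ell_1,\ell_2,\dots$, then
$$\mathbb P\{|Z-\mathbb EZ|\ge t\}\le2\exp\Big(-2t^2\Big/\sum_j\ell_j^2\Big).$$

### A.2. Proof of Lemma 1

Rescaling multiplies each entry by a factor in $[L^{-2},L^2]$, so the new pair is $KL^2$-balanced.

Let $\eta=\|M-M^*\|$, $u_i=f(d_i(M))$, and $v_i=f(d_i(M^*))$. Put $U=\operatorname{diag}(u)$ and $V=\operatorname{diag}(v)$. Since $f$ is $L$-Lipschitz,

$$
\|u-v\|\le L\|(M-M^*)\mathbf 1\|\le L\eta\sqrt n.
$$

Each row of $M^*$ has Euclidean norm at most $K/\sqrt n$. Bounding the spectral norm by the Frobenius norm gives

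$$
\|M^*(U-V)\|=\|(U-V)M^*\|\le\frac K{\sqrt n}\|u-v\|\le KL\eta.
$$

Finally,

$$
UMU-VM^*V=U(M-M^*)U+(U-V)M^*U+VM^*(U-V).
$$

Since $\|U\|,\|V\|\le L$, the three terms have norms at most $L^2\eta$, $KL^2\eta$, and $KL^2\eta$. ∎

### A.3. Proof of Proposition 1

Dividing $A$ and $R$ by $\delta$ leaves (1) unchanged, so assume $\delta=1$. Let $\eta=\|A-R\|$. Every power function satisfies the hypothesis of Lemma 1, with $L$ depending only on the exponent and the interval. The constants below therefore depend only on $\alpha$ and $K$.

Apply Lemma 1 to $(A,R)$ with $f(t)=t^\alpha$. It shows that $(W,W^*)$ is $K_1$-balanced and that $\|W-W^*\|\le C_1\eta$.

*Eigenvalues.* Apply Lemma 1 to $(W,W^*)$ with $f(t)=t^{-1/2}$. It gives $\|S-S^*\|\le C_2\eta$. By (2) and Weyl's inequality, $|\mu_k-\mu_k^*|\le C_2\eta$ for every $k$.

*Influences.* Let $\sigma=\mathbf 1^\top r$ and $\sigma^*=\mathbf 1^\top r^*$. Balance gives $\sigma\ge n/K_1$ and $s_i^*\le K_1^2/n$, hence $\|s^*\|\le K_1^2/\sqrt n$. Also $\|r-r^*\|\le C_1\eta\sqrt n$ and $|\sigma-\sigma^*|\le C_1\eta n$. Therefore

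$$
\|s-s^*\|=\frac{\|(r-r^*)-(\sigma-\sigma^*)s^*\|}{\sigma}\le\frac{K_1(1+K_1^2)C_1\eta}{\sqrt n}.\qquad∎
$$

### A.4. Proof of Theorem 1

Let $C$ be the constant in Proposition 1 for $K=2\kappa$, and set $\tilde C=10\max\{C,1\}$. If $\varepsilon_n>1/5$, every error in parts 1 and 2 is at most $2<\tilde C\varepsilon_n$, and there is nothing to prove. So assume $\varepsilon_n\le1/5$, that is, $\delta\ge5\sqrt{n\log n}$. In particular, $\delta>4$.

*Degrees.* By Hoeffding's inequality,

$$
\mathbb P\{|d_i(A)-\mathbb Ed_i(A)|\ge\delta/4\}\le2e^{-\delta^2/(8n)}\le2/n^3.
$$

Thus, outside an event of probability at most $2/n^2$, we have $|d_i(A)-d_i(R)|\le\delta/4+1\le\delta/2$ for all $i$. By (4), the pair $(A/\delta,R/\delta)$ is then $2\kappa$-balanced.

*Spectral norm.* Let $E=A-\mathbb EA$, and let $\mathcal N$ be a maximal $1/4$-separated subset of the unit sphere. Balls of radius $1/8$ around its points have disjoint interiors and lie in a ball of radius $9/8$, so $|\mathcal N|\le9^n$.

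Choose a unit vector $y$ with $|y^\top Ey|=\|E\|$, and $x\in\mathcal N$ within $1/4$ of $y$. Then $|y^\top Ey-x^\top Ex|=|(y-x)^\top E(y+x)|\le\|E\|/2$, so

$$
\|E\|\le2\max_{x\in\mathcal N}|x^\top Ex|.
$$

For a fixed unit vector $x$, the sum $x^\top Ax=\sum_ix_i^2A_{ii}+\sum_{i<j}2x_ix_jA_{ij}$ has independent terms. Their squared ranges total at most $\sum_ix_i^4+4\sum_{i<j}x_i^2x_j^2\le2$. Hoeffding's inequality with $t=2\sqrt n$ and a union bound give

$$
\mathbb P\{\|E\|\ge4\sqrt n\}\le2\cdot9^ne^{-4n}\le2e^{-n}\le2/n^2.
$$

Outside this event, $\|A-R\|\le4\sqrt n+1\le5\sqrt n$.

*Conclusion.* With probability at least $1-4/n^2$, both estimates hold, and Proposition 1 gives

$$
\|s-s^*\|\le\frac{5C}{\delta},\qquad \Delta:=\max_k|\mu_k-\mu_k^*|\le\frac{5C\sqrt n}{\delta}.
$$

This is part 3. Both bounds are at most $5C\varepsilon_n/\sqrt{\log n}<\tilde C\varepsilon_n$, which proves part 1 and the first claim of part 2.

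By (3), $\big||\lambda_2|-|\lambda_2^*|\big|\le\Delta$. Lastly, if $|\mu_2^*+\mu_n^*|\ge2\tilde C\varepsilon_n>2\Delta$, then $\mu_2+\mu_n$ and $\mu_2^*+\mu_n^*$ have the same sign. The same index then defines $\lambda_2$ and $\lambda_2^*$, so $|\lambda_2-\lambda_2^*|\le\Delta$. ∎

## Appendix B. Proofs of Results in Sections 4 and 5

### B.1. Proof of Proposition 2

A sum $X$ of independent Bernoulli variables with mean $m$ satisfies Chernoff's bound $\mathbb P\{|X-m|\ge m/3\}\le2e^{-m/27}$. Each $\mathbb Ed_i(A)$ lies in $[\delta-1,\kappa\delta]$, and $\delta-1\ge81\log n$. With probability at least $1-2/n^2$, all degrees therefore lie in $[2(\delta-1)/3,\,4\kappa\delta/3]$, and $(A/\delta,R/\delta)$ is $2\kappa$-balanced.

Theorem 5.2 of Lei and Rinaldo (2015) states the following. If a graph has independent edges with $n\max_{i,j}\mathbb EA_{ij}\le d$ and $d\ge c_0\log n$, then for every $q>0$ we have $\|A-\mathbb EA\|\le C(q,c_0)\sqrt d$ with probability at least $1-n^{-q}$.

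Apply this to the off-diagonal part of $A$, with $d=\kappa\delta$ and $q=2$. The diagonal of $A-R$ has norm at most $1$, so $\|A-R\|\le C'\sqrt\delta$. Proposition 1 completes the proof. ∎

### B.2. Two Examples

**Example 1 (A near tie).** Take four equal groups labeled by $(a,b)\in\{\pm1\}^2$. Link groups $(a,b)$ and $(a',b')$ with probability

$$\tfrac12+\tfrac18aa'-\theta bb',\qquad \theta\in[\tfrac1{16},\tfrac3{16}].$$

All expected degrees are equal. Up to $O(1/n)$, the eigenvalues of $T^*$ are $1$, $1/4$, $-2\theta$, and zeros. So Assumptions 1–3 hold uniformly in $\theta$, and $|\lambda_2^*|\ge1/5$ for large $n$.

By Theorem 1, $\mathbb P\{\lambda_2>0\}$ tends to $1$ at $\theta=1/16$ and to $0$ at $\theta=3/16$. For fixed $n$, this probability is a polynomial in $\theta$, so for large $n$ it equals $1/2$ at some $\theta_n$. At $\theta_n$, whichever sign $\lambda_2^*$ has, $|\lambda_2-\lambda_2^*|\ge1/5$ with probability at least $1/2$.

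**Example 2 (Unequal exponents).** Take one group with $p=1/2$, no self-loops, and $R=\mathbb EA$. Give agent $j$ the weight $d_j^{\alpha_j}$, where $\alpha_j=2$ for $j\le3$ and $\alpha_j=0$ otherwise. Put $w=(n-1)^2/4$.

The matrix $T^*$ has eigenvalue $-w/(2w+n-3)\to-1/2$ on zero-sum vectors supported on the first three agents. It has eigenvalue $-1/(3w+n-4)\to0$ on zero-sum vectors supported on the other agents. The remaining two eigenvalues are $1$ and, because the trace is zero, a number tending to $0$. Hence $|\lambda_2^*|\to1/2$, and Assumptions 1–3 hold.

With probability $1/8-o(1)$, the only link among the first three agents joins agents 1 and 2, and all degrees exceed $n/4$. Then $T_{12},T_{21}\ge1-O(1/n)$. Testing $S$ on $e_1-e_2$ gives $\mu_n\le-S_{12}=-\sqrt{T_{12}T_{21}}$. So $|\lambda_2|\ge1-O(1/n)$ with probability bounded away from zero.
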